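\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\epi{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CS}{\mathcal{S}}

\begin{document}

\title[One-sided rigidity]{One-sided rigidity below the solitary waves of the supercritical \MakeLowercase{g}K\MakeLowercase{d}V equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the supercritical gKdV equations in $H^1$ below the mass-energy level of the solitary waves. For every power $k>5$ we construct a virial functional which is monotone on nonnegative functions in the entire potential well, up to the sharp threshold. It gives a Liouville theorem with no assumption of smallness, decay, compactness or closeness to a solitary wave: the well contains no nonzero nonnegative global solution. Consequently, a solution in the well scatters if and only if it is eventually bounded from below by a certain negative constant. On the other side of the well, for $k\ge7$, the same kind of one-sided bound excludes bounded global solutions of negative energy. Scattering and blow-up without a one-sided bound are not proved here.
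\end{abstract}

\maketitle

\section{Introduction}

Let $k>5$ be an integer. This paper concerns real solutions of
\begin{equation}\label{gkdv}
u_t+(u_{xx}+u^k)_x=0,\qquad u(t)\in H^1(\R).
\end{equation}
The Cauchy problem is locally well-posed, and a solution can be continued as long as its $H^1$ norm is bounded \cite{KPV}. The mass and the energy
\[
M(u)=\int u^2\,dx,\qquad E(u)=\int \frac12u_x^2-\frac{u^{k+1}}{k+1}\,dx
\]
are conserved, and $\lambda^{\frac2{k-1}}u(\lambda^3t,\lambda x)$ is a solution whenever $u$ is. The solitary waves are $Q_c(x-ct)$, $c>0$, where
\[
Q_c(x)=c^{\frac1{k-1}}Q(\sqrt c\,x),\qquad Q^{k-1}(x)=\tfrac{k+1}2\operatorname{sech}^2(nx),\qquad n=\tfrac{k-1}2 .
\]
The position of $u$ relative to them is described by a scale invariant level $\ell$ and by the sign of $K$, where
\[
\ell(u)=\frac{E(u)M(u)^\sigma}{E(Q)M(Q)^\sigma},\quad \sigma=\frac{k+3}{k-5},\qquad
K(u)=\int u_x^2-\frac{n}{k+1}u^{k+1}\,dx .
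\]
We call $\{\ell<1,\ K\ge0\}$ the potential well. It contains $aQ$ for $0\le a<1$, and solutions starting in it are global \cite{FLP}.

The solitary waves are unstable by the work of Bona, Souganidis and Strauss \cite{BSS}. Combet \cite{Com} classified the solutions converging to them. Jin, Lin and Zeng \cite{JLZ} constructed a center-stable manifold of codimension one and proved that all other nearby solutions leave a neighborhood of the solitary waves.

What happens after they leave? One expects that, when $\ell<1$, solutions with $K\ge0$ scatter and solutions with $K<0$ blow up. For the nonlinear Schr\"odinger equation this picture rests on the fact that $K$ is the time derivative of a virial functional. No such identity is known for \eqref{gkdv}. The difficulty is therefore to exclude coherent structures, other than solitary waves, which neither disperse nor collapse.

We exclude the structures which keep the sign of $Q$, and draw the consequences for general solutions.

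\begin{enumerate}
\item {\it Liouville theorem} ({\bf Theorem} \ref{liouville}). Let $v\not\equiv0$ be a nonnegative solution on $[0,\infty)$ which is bounded in $H^1$.
\begin{itemize}
\item For every $k>5$, $v$ does not lie in the potential well. The solitary waves show that the threshold $\ell=1$ is sharp.
\item If $k\ge7$, then $\ell(v)\ge\theta_k:=\frac{2(k-7)}{3(k-5)}$. In particular $E(v)\ge0$.
\end{itemize}
\item {\it Dynamics of solutions of arbitrary sign} (Section \ref{dynamics}).
\begin{itemize}
\item A solution in the well with a given amplitude develops a trough of definite depth within a definite time. ({\bf Theorem} \ref{trough})
\item A solution in the well scatters in $H^1$ as $t\to+\infty$ if and only if $\liminf_{t\to\infty}\inf_xu(t,x)>-\delta$, where $\delta>0$ depends only on $k$ and on its mass and energy. ({\bf Corollary} \ref{scattering})
\item If $k\ge7$, $K<0$ and $\ell<\theta_k$, in particular if $E<0$, then the solution blows up in finite or infinite time, unless its negative part fails to decay. ({\bf Corollary} \ref{blowup})
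\end{itemize}
\end{enumerate}

\begin{remark}
These results fall short of the full conjecture. Coherent structures which change sign are not excluded. On the side $K<0$, the power $k=6$ and the levels $\theta_k\le\ell<1$ are not covered.
\end{remark}

We now describe the proof. It couples the conservation laws of $\int u^2dx$ and $\int u\,dx$. Both fluxes are controlled by the $H^1$ norm, and the flux of the energy is never used. In the well we work with a localization of
\[
\int\alpha\Big(\int_{-\infty}^xu^2\Big)\,u\,dx ,
\]
where $\alpha'$ is $1/Q$, written as a function of the cumulative mass of $Q$. Let $r$ be the ratio of $u^2$ to $Q^2$ at points of equal cumulative mass. In terms of $r$, both the energy and the derivative of this functional are built from the Dirichlet form of the ultraspherical operator of dimension $2+\frac2n$. Two applications of the sharp interpolation inequality for this operator bound both from below by functions of the same norm of $r$. The first bound keeps that norm below $1$ in the well. The second is positive exactly when the norm lies in $(0,1)$. This is why no part of the well is lost, for any $k$.

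On the side $K<0$ we compare the centers of the densities $u^2$ and $u$. For $u\ge0$ and $\ell<\theta_k$ the first moves strictly faster than the second, which is impossible for a localized solution. Localized solutions are produced by minimizing the mass among nonnegative solutions. This needs only weak limits, because a nonzero nonnegative solution cannot scatter.

There are several earlier approaches to these questions. Tao \cite{Tao} compared the centers of mass and energy for the defocusing equation. His formula led to the scattering theorems of Dodson \cite{Do} and of Farah, Linares, Pastor and Visciglia \cite{FLPV}; see also \cite{KS}. For the focusing supercritical equation, \cite{Sc} proves scattering in a region of the well where Tao's formula holds. It also shows that, for several small powers, the formula fails strictly below the threshold. For $k=5$, scattering below the ground state mass was recently proved in \cite{ZLL,Cr}, with weights coupling the cumulative mass and energy. Blow-up solutions for powers slightly above $5$ were constructed by Koch \cite{Ko} and Lan \cite{Lan}. The Liouville theorems of Martel and Merle \cite{MM} and of Friederich \cite{Fr} concern solutions close to one or several solitary waves.

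As for the tools, functionals linear in $u$ appear in \cite{BSS,MP}. The pairing of $u$ with the primitive of $u^2$ is the div-curl pairing of Tartar \cite{Ta}, and the comparison of two centers follows the idea of \cite{Tao}. The mass coordinate was used for sharp inequalities by Benguria and Loss \cite{BL}, and for gKdV in \cite{ZLL}. The interpolation inequality is that of Bidaut-V\'eron and V\'eron \cite{BV} and Beckner \cite{Be}, in its form for real dimensions \cite{BGL}.

The plan is as follows. Section \ref{coordinates} introduces the mass coordinate and proves the coercivity estimate. Section \ref{linear} collects consequences of the linear theory. In Section \ref{construction} we construct compact solutions, and in Section \ref{rigidity} we rule them out. Section \ref{dynamics} treats solutions of arbitrary sign.

\noindent{\bf A remark on notations.} We write $\|\cdot\|_a$ for the norm of $L^a(\R)$, $u_-=\max\{-u,0\}$ and $W(t)=e^{-t\p_x^3}$. A solution scatters if $u(t)-W(t)\phi\to0$ in $H^1$ as $t\to+\infty$ for some $\phi\in H^1$. We put
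\[
A(u)=\int u_x^2\,dx,\qquad B(u)=\int u^{k+1}dx,\qquad u_\lambda(x)=\lambda^{1/2}u(\lambda x).
\]
All constants may depend on $k$.

\section{A mass coordinate system along the solitary wave}\label{coordinates}

\subsection{The two sides of the well}
The Pohozaev identities read
\begin{equation}\label{poho}
K(Q)=0,\qquad E(Q)=\frac{M(Q)}{2\sigma}=\frac{k-5}{4(k+1)}B(Q).
\end{equation}
For $c>0$ let
\[
\CS_c=E+\frac c2M,\qquad d_c=\CS_c(Q_c)=c^{\frac\sigma{1+\sigma}}d_1,\qquad \Phi(u)=\sup_x\frac{2u(x)^{k-1}}{k+1}.
\]
Minimizing $\CS_c(u)/d_c$ in $c$ and using \eqref{poho}, we find for $0<\kappa<1$
\begin{equation}\label{level}
\ell(u)\le\kappa^{1+\sigma}\iff \CS_c(u)\le\kappa d_c\ \text{ for some }c>0 .
\end{equation}
Moreover, for $u\ne0$, we have $E(u)<0$ if and only if $\CS_c(u)\le0$ for some $c>0$.

\begin{lemma}\label{well}
\begin{enumerate}
\item If $\Phi(u)\le c$ then $\CS_c(u)\ge0$. If $\Phi(u)=c$ then $\CS_c(u)\ge d_c$.
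\item Let $\CS_c(u)<d_c$. If $K(u)\ge0$ then $\Phi(u)<c$, and if $K(u)<0$ then $\Phi(u)>c$. Each alternative is preserved by \eqref{gkdv}. In the first one, $\|u\|_{H^1}\le C(c)$.
\item If $K(u)<0$ then $B(u)M(u)^\sigma\ge B(Q)M(Q)^\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G(s)=cs^2-\frac2{k+1}s^{k+1}$, so that $\CS_c(u)=\frac12\int u_x^2+G(u)$. If $\Phi(u)\le c$ then $G(u)\ge0$. If $\Phi(u)=c$, then $u$ attains the value $Q_c(0)$, up to a sign when $k$ is odd. Since $(Q_c')^2=G(Q_c)$,
\[
\CS_c(u)\ge\int|u_x|\sqrt{G(u)}\,dx\ge2\int_0^{Q_c(0)}\sqrt{G(s)}\,ds=d_c .
\]

For (2), note that $M(u_\lambda)=M(u)$, $\Phi(u_\lambda)=\lambda^n\Phi(u)$ and
\begin{equation}\label{dilation}
\frac d{d\lambda}E(u_\lambda)=\lambda\Big(A(u)-\frac{n\lambda^{n-2}}{k+1}B(u)\Big),\qquad n>2 .
\end{equation}
If $K(u)\ge0$, then $\CS_c(u_\lambda)<d_c$ for all $\lambda\le1$. By (1), $\lambda^n\Phi(u)\neq c$ for these $\lambda$, so $\Phi(u)<c$. If $K(u)<0$, then $\Phi(u)>0$, and the same argument with $\lambda\ge1$ gives $\Phi(u)>c$. The invariance follows from the continuity of $\Phi(u(t))$. The $H^1$ bound follows from $E=(\frac12-\frac1n)A+\frac1nK$.

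For (3), insert $A(u)/A(Q)\le B(u)/B(Q)$ into the sharp Gagliardo--Nirenberg inequality \cite{We}
\[
\frac{B(u)}{B(Q)}\le\Big(\frac{A(u)}{A(Q)}\Big)^{\frac n2}\Big(\frac{M(u)}{M(Q)}\Big)^{\frac{n+2}2},
\]
and observe that $\sigma=\frac{n+2}{n-2}$.
\end{proof}

\subsection{The solitary wave in the mass coordinate}
Define functions $R,S,\tau$ of the variable $\mu=\int_{-\infty}^yQ^2\in(0,M(Q))$ by
\[
R=Q(y)^2,\qquad S=\frac{Q'(y)}{Q(y)}=-\tanh(ny),\qquad \tau=1-S^2=\frac{2R^n}{k+1}.
\]
In the rest of this section primes denote derivatives in $\mu$. We have
\begin{equation}\label{RS}
R'=2S,\qquad RS'=-n\tau,\qquad (RS)'=2S^2-n\tau .
\end{equation}
Let $Z=\int\tau\,d\mu$ and $d\nu=Z^{-1}\tau\,d\mu$, and denote the norm of $L^a(\nu)$ by $|\cdot|_a$. In the variable $S\in(-1,1)$, the probability measure $\nu$ is proportional to $(1-S^2)^{\frac d2-1}dS$ with $d=2+\frac2n$. For such measures it is known that
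\[
\int(1-S^2)\,(\p_Sg)^2\,d\nu\ge\frac d{a-2}\big(|g|_a^2-|g|_2^2\big),\qquad 2<a\le\frac{2d}{d-2}.
\]
See \cite{BV,Be} for integer $d$. For real $d>2$ see \cite[Section 6.8]{BGL}, where it is derived from the curvature-dimension condition $CD(d-1,d)$ of the ultraspherical operator. By \eqref{RS} it takes the form
\begin{equation}\label{beckner}
\frac1Z\int\Big(\frac{Rg'}2\Big)^2d\mu\ge\frac{n(n+1)}{2(a-2)}\big(|g|_a^2-|g|_2^2\big),\qquad 2<a\le k+1 .
\end{equation}
We use it only for $g\in H^1$ with compact support in $(0,M(Q))$.

\subsection{Coercivity in the whole well}
Let $v\in H^1$ be nonnegative with $0<M(v)<M(Q)$. Put
\begin{equation}\label{mu}
\mu(x)=\mu_0+\int_{-\infty}^xv^2,\qquad \mu_0=\tfrac12\big(M(Q)-M(v)\big).
\end{equation}
Let $\alpha$ be a primitive of $R^{-1/2}$. It is smooth on $[\mu_0,M(Q)-\mu_0]$, which contains the range of $\mu$. Define
\begin{equation}\label{defD}
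\CD(v)=\int\alpha'(\mu)\Big(3vv_x^2-\frac{k-1}{k+1}v^{k+2}\Big)+\alpha''(\mu)v^4v_x\,dx .
\end{equation}
This will be the time derivative of the virial functional.

\begin{proposition}\label{coercive}
For every $E_0<E(Q)$ there is $c_0>0$ with the following property. If $v\ge0$, $0<M(v)<M(Q)$, $E(v)\le E_0$ and $K(v)\ge0$, then
\[
\CD(v)\ge c_0\int v^{k+2}dx .
\]
\end{proposition}

\begin{proof}
{\it Step 1: change of variables.} The map \eqref{mu} is injective on $\{v>0\}$, and it sends $v^2dx$ to Lebesgue measure on $[\mu_0,M(Q)-\mu_0]$. Thus $\rho=v^2$ and $s=v_x/v$ may be viewed as functions of $\mu$, extended by zero. We have $\int s^2d\mu=A(v)$ and $\rho(\mu)=2\int_0^\mu s$. So $\rho$ is an $H^1$ function with compact support in $(0,M(Q))$. Let
\[
r=\frac\rho R,\qquad q=\frac{Rr'}2=s-Sr,\qquad b=|r|_{k/2}.
\]
Since $\frac2{k+1}v^{k-1}=\tau r^n$ and $\alpha''=-SR^{-3/2}$,
\[
2E(v)=\int s^2-\tau r^n\,d\mu,\qquad \CD(v)=\int r^{\frac12}\big(3s^2-Srs-n\tau r^n\big)\,d\mu .
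\]
Now
\begin{align*}
s^2&=q^2+\tfrac12RS\,(r^2)'+S^2r^2,\\
r^{\frac12}(3s^2-Srs)&=3r^{\frac12}q^2+RS\,(r^{\frac52})'+2S^2r^{\frac52}.
\end{align*}
Integrating by parts with \eqref{RS}, we obtain
\begin{align}
2E(v)&=\int q^2+\tau\Big(\frac n2r^2-r^n\Big)d\mu,\label{Er}\\
\CD(v)&=\int3r^{\frac12}q^2+n\tau\big(r^{\frac52}-r^{\frac k2}\big)\,d\mu .\label{Dr}
\end{align}

{\it Step 2: the energy keeps $b$ below $1$.} Let $h(b)=\frac n2b^2-b^n$, which is strictly increasing on $[0,1]$. By \eqref{RS},
\[
2E(Q)=\int S^2-\tau\,d\mu=Zh(1).
\]
Apply \eqref{beckner} to $g=r$ with $a=\frac k2$. The constant is $\frac{n(n+1)}{2n-3}\ge\frac n2$, and $|r|_2\le|r|_n\le b$. Hence \eqref{Er} gives $2E(v)\ge Zh(b)$.

Replacing $v$ by $v_\lambda$ replaces $r$ by $\lambda r$. Therefore \eqref{dilation} and $K(v)\ge0$ yield
\[
Zh(\lambda b)\le2E(v_\lambda)\le2E_0<Zh(1),\qquad0<\lambda\le1 .
\]
It follows that $b\le b_0$, for some $b_0<1$ depending only on $E_0$.

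{\it Step 3: the lower bound.} Let $g=r^{5/4}$ and $a=\frac{2k}5$. Here $a>2$ precisely because $k>5$. Then
\[
3r^{\frac12}q^2=\frac{48}{25}\Big(\frac{Rg'}2\Big)^2,\qquad |g|_a^2=b^{\frac52},\qquad
\frac{48}{25}\cdot\frac{n(n+1)}{2(a-2)}=\frac{6n(n+1)}{5(n-2)}\ge n .
\]
From \eqref{beckner} and \eqref{Dr},
\[
\frac{\CD(v)}Z\ge n\big(|g|_a^2-|g|_2^2\big)+n|g|_2^2-nb^{\frac k2}=n\big(b^{\frac52}-b^{\frac k2}\big)\ge n\big(1-b_0^{n-2}\big)b^{\frac k2}.
\]
Finally, as $R\le Q(0)^2$,
\[
Zb^{\frac k2}=\int\tau r^n\,r^{\frac12}d\mu\ge\frac2{(k+1)Q(0)}\int v^{k+2}dx .\qedhere
\]
\end{proof}

\section{Linear analysis}\label{linear}

We use the following estimate of Kenig, Ponce and Vega \cite{KPV}. If $(\p_t+\p_x^3)u=\p_xG+H$ on a time interval containing $t_0$, then on that interval
\begin{equation}\label{kpv}
\|u\|_{L^\infty_tL^2_x}+\|u\|_{L^5_xL^{10}_t}\le C\big(\|u(t_0)\|_2+\|G\|_{L^1_xL^2_t}+\|H\|_{L^1_tL^2_x}\big),
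\end{equation}
with an absolute constant $C$. We write $X=L^5_xL^{10}_t$. If $|u|,|\tilde u|\le\epi$, H\"older's inequality gives
\begin{equation}\label{holder}
\|u^k-\tilde u^k\|_{L^1_xL^2_t}\le C\epi^{k-5}\big(\|u\|_X+\|\tilde u\|_X\big)^4\|u-\tilde u\|_X .
\end{equation}

\begin{lemma}\label{weak}
Let $u_j$ be solutions on $[0,T_j]$, $T_j\to\infty$, with $\|u_j(t)\|_{H^1}\le C_0$ and $u_j(0)\rightharpoonup\phi$ in $H^1$. Then the solution $v$ with $v(0)=\phi$ exists on $[0,\infty)$ and satisfies $\|v(t)\|_{H^1}\le C_0$. Moreover $u_j\to v$ locally uniformly in $(t,x)$.
\end{lemma}

\begin{proof}
The functions $\p_tu_j$ are bounded in $H^{-2}$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence converging locally uniformly to a distributional solution with data $\phi$ and $H^1$ norm at most $C_0$. It remains to note that such solutions are unique. Taking $H=-(u^k)_x\in L^\infty_tL^2_x$ in \eqref{kpv}, we see that they belong to $X$ on bounded intervals. Their $X$ norms are then small on short intervals, and uniqueness follows from \eqref{kpv} and \eqref{holder}.
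\end{proof}

\begin{lemma}\label{small}
For every $C_0$ there is $\epi_0>0$ such that the following holds. Let $u$ be a solution on $[0,\infty)$ with $\|u(t)\|_{H^1}\le C_0$ and $\|u(t)\|_\infty\le\epi_0$ for all $t$. Then $u$ scatters. If in addition $u\ge0$, then $u\equiv0$.
\end{lemma}

\begin{proof}
On $[0,T]$, \eqref{kpv} and \eqref{holder} give $\|u\|_X\le CC_0+C\epi_0^{k-5}\|u\|_X^5$. For small $\epi_0$, continuity in $T$ yields $\|u\|_X\le2CC_0$ on $[0,\infty)$. Applying the same estimates to the difference of $u$ and a spatial translate of $u$, we get $\|u_x\|_X\le2CC_0$. Hence $u^k$ and $(u^k)_x$ belong to $L^1_xL^2_t$. By \eqref{kpv}, $W(-t)u(t)$ converges in $H^1$ to some $\phi$.

We claim that, for every real $\phi\in L^2$,
\begin{equation}\label{half}
\lim_{t\to\infty}\big\|(W(t)\phi)_-\big\|_2^2=\tfrac12\|\phi\|_2^2 .
\end{equation}
By density we may assume $\hat\phi\in C_0^\infty(\R\setminus\{0\})$. Stationary phase gives
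\[
W(t)\phi(x)=t^{-\frac12}\operatorname{Re}\big(\beta(x/t)e^{it\vartheta(x/t)}\big)+o_{L^2}(1),\qquad\vartheta(y)=-2(-y/3)^{\frac32},
\]
with $\beta\in C_0^\infty(-\infty,0)$. Since $\vartheta'\ne0$, the phase becomes equidistributed as $t\to\infty$, and \eqref{half} follows. If $u\ge0$, we conclude that $\phi=0$, so $M(u)=0$.
\end{proof}

\section{Construction of compact nonnegative solutions}\label{construction}

Fix $c>0$, $\kappa\in[0,1)$ and $C_0>0$. Consider the solutions $v\not\equiv0$ on $[0,\infty)$ which satisfy
\[
v\ge0,\qquad\sup_{t\ge0}\|v(t)\|_{H^1}\le C_0,\qquad\CS_c(v)\le\kappa d_c .
\]
Let $\CP^+$ consist of those with $K\ge0$, and $\CP^-$ of those with $K<0$. By Lemma \ref{well}, both classes are invariant under translations in space and forward translations in time.

\begin{lemma}\label{limits}
Let $u_j$ be solutions on $[0,T_j]$, $T_j\to\infty$, with $\|u_j(t)\|_{H^1}\le C_0$, $\CS_c(u_j)\le\kappa d_c$ and $u_j\ge-\delta_j$, where $\delta_j\to0$. Assume either
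\begin{enumerate}
\item $K(u_j(0))\ge0$ and $\inf_j\|u_j(0)\|_\infty>0$, or
\item $K(u_j(0))<0$.
\end{enumerate}
Then, along a subsequence and after spatial translations, $u_j(0)\rightharpoonup v(0)$ in $H^1$ and $u_j\to v$ locally uniformly. Here $v\in\CP^+$ in case {\rm(1)} and $v\in\CP^-$ in case {\rm(2)}.
\end{lemma}

\begin{proof}
By Lemmas \ref{well} and \ref{weak}, it suffices to find a nonzero weak limit $\phi$ of translates of $u_j(0)$ such that $\CS_c(\phi)\le\kappa d_c$, with $\Phi(\phi)\le c$ in case (1) and $\Phi(\phi)\ge c$ in case (2).

In case (1), translate a maximum point of $|u_j(0)|$ to the origin. Any weak limit $\phi$ is nonzero and satisfies $\Phi(\phi)\le c$. Since $G(u_j(0))\ge0$, with $G$ as in the proof of Lemma \ref{well}, Fatou's lemma gives $\CS_c(\phi)\le\kappa d_c$.

In case (2) we use the profile decomposition of bounded sequences in $H^1(\R)$ \cite{HK}. Along a subsequence, for every $N$,
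\[
u_j(0)=\sum_{l=1}^N\phi^l(\cdot-x_j^l)+w_j^N,\qquad
\CS_c(u_j)=\sum_{l=1}^N\CS_c(\phi^l)+\CS_c(w_j^N)+o(1).
\]
Here $\phi^l$ is the weak limit of $u_j(0,\cdot+x_j^l)$, and $|x_j^l-x_j^{l'}|\to\infty$ for $l\ne l'$. Moreover $\limsup_j\|w_j^N\|_\infty\to0$ as $N\to\infty$.

Since $\Phi(u_j(0))>c$, at least one profile has $\Phi(\phi^l)\ge c$. Take $N$ so large that it is included and that $\Phi(w_j^N)\le c$ for large $j$. By Lemma \ref{well}(1), $\CS_c\ge0$ on $w_j^N$ and on the profiles with $\Phi<c$. So the sum of $\CS_c(\phi^l)$ over the remaining profiles is at most $\kappa d_c$. As $\kappa\ge0$, one of them satisfies $\CS_c(\phi^l)\le\kappa d_c$.
\end{proof}

We call a solution $v$ on $[0,\infty)$ {\it compact} if it is bounded in $H^1$ and, for some function $x(t)$, the set $\{v(t,\cdot+x(t)):t\ge0\}$ is precompact in $L^2$. This set is then also precompact in $L^a$ for $2\le a\le\infty$.

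\begin{proposition}\label{compact}
If $\CP^+$ or $\CP^-$ is not empty, then it contains a compact solution.
\end{proposition}

\begin{proof}
We begin with $\CP^-$. Applying Lemma \ref{limits} to a minimizing sequence, we find $v\in\CP^-$ of least mass. Given times $t_j\ge0$, apply the lemma to $v(t_j+\cdot)$. The limit belongs to $\CP^-$, so its mass is at least $M(v)$. Hence a subsequence of translates of $v(t_j)$ converges strongly in $L^2$, and thus uniformly. Taking for $x(t)$ a maximum point of $v(t)$, we see that $v$ is compact.

Next consider $\CP^+$. By Lemma \ref{small}, each of its elements exceeds $\epi_0$ at some point. After translations in time, Lemma \ref{limits} again gives an element $v$ of least mass, and we may assume $\|v(0)\|_\infty>\epi_0$. The preceding argument applies as soon as $\inf_t\|v(t)\|_\infty>0$.

Suppose instead that $\|v(t_j)\|_\infty\to0$. Let $s_j$ be the last time before $t_j$ with $\|v(s_j)\|_\infty=\epi_0$. Let $\tilde v\in\CP^+$ be a limit of translates of $v(s_j+\cdot)$. If a subsequence of $t_j-s_j$ converges to $t_*$, then $\tilde v(t_*)=0$, which is impossible. If $t_j-s_j\to\infty$, then $0\le\tilde v\le\epi_0$ for all $t\ge0$, which contradicts Lemma \ref{small}.
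\end{proof}

\section{Rigidity}\label{rigidity}

\subsection{Virial identities}
Smooth solutions satisfy $u_t+w_x=0$ and $(u^2)_t+\jmath_x=0$, where
\[
w=u_{xx}+u^k,\qquad\jmath=(u^2)_{xx}-3u_x^2+\frac{2k}{k+1}u^{k+1}.
\]
We denote the total flux of mass by $J(u)=\frac{2k}{k+1}B(u)-3A(u)$. The identities below are derived for smooth solutions. Once integrated in time, they extend to $H^1$ solutions by continuous dependence.

\begin{lemma}\label{virial}
Let $u$ be a solution and $\mu=\mu_0+\int_{-\infty}^xu^2$. Let $\alpha$ be smooth on $[\mu_0,\mu_0+M(u)]$. Let $\chi(t,x)=\chi_0(x-z(t))$ with $\chi_0\in C_0^\infty$ and $z\in C^1$. Then
\begin{align*}
\frac d{dt}\int\chi\,\alpha(\mu)u\,dx={}&\int\chi\Big[\alpha'(\mu)\Big(3uu_x^2-\frac{k-1}{k+1}u^{k+2}\Big)+\alpha''(\mu)u^4u_x\Big]dx\\
&+\int\alpha(\mu)\big(\chi_tu+\chi_xu^k-\chi_{xx}u_x\big)\,dx .
\end{align*}
\end{lemma}

\begin{proof}
Since $\mu_t=-\jmath$ and $\mu_x=u^2$, the left side equals
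\[
\int\chi\alpha'(\mu)(u^2w-u\jmath)+\alpha(\mu)(\chi_tu+\chi_xw)\,dx .
\]
We have $u^2w-u\jmath=-u^2u_{xx}+uu_x^2-\frac{k-1}{k+1}u^{k+2}$. Integrate by parts in the two terms containing $u_{xx}$. The resulting terms $\pm\chi_x\alpha'(\mu)u^2u_x$ cancel, and the identity follows.
\end{proof}

\begin{lemma}\label{center}
Let $v\not\equiv0$ be a compact solution and $\epi>0$. There is a function $z\in C^1$, with $z(t)-x(t)$ and $\dot z(t)$ bounded, such that
\[
M(v)\,\dot z(t)\ge J(v(t))-\epi\quad\text{whenever }J(v(t))\ge\epi .
\]
\end{lemma}

\begin{proof}
Let $\omega(x)=L_0\tanh(x/L_0)$ and define $z(t)$ by $\int\omega(x-z)v^2dx=0$. By the implicit function theorem $z$ is $C^1$, and
\[
\dot z\int\omega'(x-z)v^2dx=\int\omega'(x-z)\Big(\frac{2k}{k+1}v^{k+1}-3v_x^2\Big)+\omega'''(x-z)v^2\,dx .
\]
By compactness, $\sup_t|z(t)-x(t)|=o(L_0)$ as $L_0\to\infty$. So for large $L_0$ the coefficient of $\dot z$ lies in $[\frac12M(v),M(v)]$. The right side is bounded. Since $0\le\omega'\le1$, it is also at least $J(v)-\epi$ for large $L_0$.
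\end{proof}

\subsection{The Liouville theorem}

\begin{theorem}\label{liouville}
Let $k>5$, and let $v\not\equiv0$ be a nonnegative solution of \eqref{gkdv} on $[0,\infty)$ which is bounded in $H^1$.
\begin{enumerate}
\item If $K(v(0))\ge0$, then $\ell(v)\ge1$.
\item If $k\ge7$, then $\ell(v)\ge\theta_k=\frac{2(k-7)}{3(k-5)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\eta\in C_0^\infty(\R)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$.

\noindent$\bullet$ {\bf Proof of (1).} Suppose that $\ell(v)<1$. By \eqref{level}, $v\in\CP^+$ for suitable $c,\kappa,C_0$. By Proposition \ref{compact} we may assume that $v$ is compact, still with $\ell(v)<1$ and $K\ge0$. Rescale so that $M(v)$ is slightly smaller than $M(Q)$. Then $E(v)<E(Q)$. Proposition \ref{coercive} and compactness give
\[
\CD(v(t))\ge c_0\int v(t)^{k+2}dx\ge\gamma>0,\qquad t\ge0 .
\]

Apply Lemma \ref{virial} with $\mu$ and $\alpha$ as in \eqref{mu}--\eqref{defD}, with $z$ from Lemma \ref{center}, and with $\chi_0(x)=\eta(x/L)$. The second integral in that lemma is $O(L^{-1/2})$ by the Cauchy--Schwarz inequality. The first differs from $\CD(v(t))$ by at most $C\sup_{|x-z(t)|\ge L}v(t,x)$, which tends to $0$ as $L\to\infty$, uniformly in $t$. Hence, for a fixed large $L$,
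\[
\frac d{dt}\int\chi\,\alpha(\mu)v\,dx\ge\frac\gamma2,\qquad t\ge0 .
\]
This is a contradiction, because the integral is bounded by $CL^{1/2}$.

\noindent$\bullet$ {\bf Proof of (2).} Suppose that $\ell(v)<\theta_k$. As $\theta_k<1$, part (1) gives $K(v(0))<0$. Then $v\in\CP^-$ for suitable $c$, $C_0$ and $\kappa$, where
\begin{equation}\label{kappa}
\kappa=0\quad\text{or}\quad\kappa^{1+\sigma}<\theta_k .
\end{equation}
All elements of this class satisfy $\ell<\theta_k$, so we may again assume that $v$ is compact. Write $M=M(v)$. By Lemma \ref{well}(3) and \eqref{poho}, for all $t\ge0$,
\[
J(v)-B(v)=\frac{k-7}{k+1}B(v)-6E(v)\ge6E(Q)\Big(\frac{M(Q)}M\Big)^\sigma\big(\theta_k-\ell(v)\big)=:3\gamma M>0 .
\]
Lemma \ref{center} with $\epi=\gamma M$ provides a center $z$ such that
\begin{equation}\label{speed}
\dot z\ge\frac{B(v)}M+2\gamma .
\end{equation}

Let $\eta_L=\eta((x-z(t))/L)$ and $I_L=\int\eta_Lv\,dx$. Since $v\ge0$, H\"older's inequality gives
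\[
\int\eta_Lv^k\,dx\int\eta_Lv^2\,dx\le I_L\int\eta_Lv^{k+1}dx .
\]
As $L\to\infty$, $\int\eta_Lv^2\to M$ uniformly in $t$. So for large $L$
\begin{equation}\label{cheb}
\int\eta_Lv^k\,dx\le\Big(\frac{B(v)}M+\gamma\Big)I_L,\qquad I_L\ge\frac{M}{2\|v\|_\infty}\ge c_1>0,
\end{equation}
with $c_1$ independent of $t$ and $L$.

Define $\chi_0\in C_0^\infty$ by
\[
\chi_0'(x)=\eta(x/L)-L^{-2}\eta(x/L^3),
\]
which is possible because the right side has integral zero. Both the last term and $\chi_0''$ are $O(L^{-1/2})$ in $L^2$. Lemma \ref{virial} with $\alpha\equiv1$, together with \eqref{speed} and \eqref{cheb}, yields
\[
\frac d{dt}\int\chi v\,dx=\int\eta_Lv^kdx-\dot z\,I_L+O(L^{-\frac12})\le-\gamma c_1+O(L^{-\frac12}).
\]
For a fixed large $L$ this contradicts the boundedness of $\int\chi v\,dx$.
\end{proof}

\begin{remark}
The virial functionals above are odd in $u$. A negative bump therefore contributes to the kinetic term of $\CD$ with the wrong sign, and it invalidates \eqref{cheb}. This is why the argument does not exclude sign-changing compact solutions.
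\end{remark}

\section{Dynamics below the solitary waves}\label{dynamics}

In this section no sign is imposed on the solutions.

\begin{theorem}\label{trough}
Let $c>0$ and $\kappa\in[0,1)$.
\begin{enumerate}
\item Let $k>5$ and $\epi>0$. There exist $\delta,T>0$ such that every solution with $\CS_c(u)\le\kappa d_c$, $K(u(0))\ge0$ and $\|u(0)\|_\infty\ge\epi$ satisfies
\begin{equation}\label{depth}
\inf_{[0,T]\times\R}u\le-\delta .
\end{equation}
\item Let $k\ge7$, let $\kappa$ satisfy \eqref{kappa}, and let $C_0>0$. There exist $\delta,T>0$ such that \eqref{depth} holds for every solution on $[0,T]$ with $\CS_c(u)\le\kappa d_c$, $K(u(0))<0$ and $\sup_{[0,T]}\|u(t)\|_{H^1}\le C_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1) the solutions are global and uniformly bounded in $H^1$, by Lemma \ref{well}. If either statement failed, there would be counterexamples $u_j$ with $T=j$ and $\delta=1/j$. Lemma \ref{limits} would produce an element of $\CP^+$, which has $\ell<1$, or an element of $\CP^-$, which has $\ell<\theta_k$. Both contradict Theorem \ref{liouville}.
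\end{proof}

\begin{corollary}\label{scattering}
Let $k>5$, and let $u$ be a solution with $\ell(u)<1$ and $K(u(0))\ge0$. There is $\delta>0$, depending only on $k$, $M(u)$ and $E(u)$, such that $u$ scatters in $H^1$ if and only if
\begin{equation}\label{onesided}
\liminf_{t\to+\infty}\ \inf_{x\in\R}u(t,x)>-\delta .
\end{equation}
\end{corollary}

\begin{proof}
Choose $c$ and $\kappa$ by \eqref{level}, $C_0$ by Lemma \ref{well}, and $\epi_0$ by Lemma \ref{small}. Take $\delta$ from Theorem \ref{trough}(1) with $\epi=\epi_0$. If \eqref{onesided} holds, that theorem forces $\|u(t)\|_\infty<\epi_0$ for all large $t$, and $u$ scatters by Lemma \ref{small}. Conversely, if $u$ scatters, then $\|u(t)\|_\infty\to0$ by the dispersive estimate and density.
\end{proof}

\begin{corollary}\label{blowup}
Let $k\ge7$, and let $u$ be a solution with $E(u)<0$, or more generally with $K(u(0))<0$ and $\ell(u)<\theta_k$. Then either $\|u(t)\|_{H^1}$ is unbounded on the forward lifespan of $u$, or $u$ is global and
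\[
\liminf_{t\to+\infty}\ \inf_{x\in\R}u(t,x)<0 .
\]
\end{corollary}

\begin{proof}
If the norm is bounded, then $u$ is global. Theorem \ref{trough}(2) applies to $u(t_0+\cdot)$, with the same $\delta$ and $T$ for every $t_0\ge0$.
\end{proof}

\begin{remark}
The condition $\ell<1$ in Corollary \ref{scattering} cannot be relaxed to $\ell\le1$, since $Q(x-t)$ is positive and does not scatter. The corollary applies to an open set of data whose closure contains the solitary waves. When $k$ is odd, both corollaries also apply to $-u$. In that case a bounded solution which contradicts the expected dichotomy, in the ranges above, must take values of both signs, bounded away from zero, at arbitrarily late times.
\end{remark}

\end{document}
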